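\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hG}{\widehat{\Gamma}}

\begin{document}

\title[Group-valued mappings on operator commuting unitaries]{Group-valued mappings multiplicative on operator commuting unitaries in JBW$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


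\begin{abstract}
Let $\fA$ be a properly non-modular JBW$^*$-algebra with universal enveloping von Neumann algebra $W$, and let $G$ be an arbitrary group. We prove that for each mapping $\Phi:\cU(\fA)\to G$ satisfying $\Phi(u\circ v)=\Phi(u)\Phi(v)$ for all operator commuting unitaries $u$ and $v$, there is a unique group homomorphism $\theta:\prod_{k\geq 1}\cU(W)\to G$ such that
$$\Phi(u)=\theta(u,u^2,u^3,\ldots)\qquad (u\in\cU(\fA)).$$
No continuity, injectivity or surjectivity is assumed. For a properly infinite von Neumann algebra $M$, this says that the colimit of the abelian subgroups of $\cU(M)$ is the full direct product $\prod_{k\in\ZZ\setminus\{0\}}\cU(M)$. It follows that the products of commuting pairs determine $\cU(M)$ among all groups.

Assuming only that $M$ has no finite type $I$ summand, we show that the unitaries of order dividing $n\geq2$, subject to the products of commuting pairs, present the universal central extension of $\cU(M)^{n-1}$ on the type $II_1$ part, and $\cU(M)^{n-1}$ itself on the properly infinite part. In particular, the unitary group of a properly infinite von Neumann algebra is presented by the products of its commuting symmetries.
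\end{abstract}

\maketitle

\section{Introduction}

Algebraic operations on quantum observables have a direct operational meaning when the observables commute. The theorems of Gleason, Dye \cite{Dye}, and Kochen and Specker \cite{KS} show that these partial operations remember a great deal of the non-commutative algebra. The language of \emph{piecewise structures} (see \cite{HR,FF}) was designed to ask how much. For addition, the answer is given by the Mackey--Gleason theorem \cite{BW,EPVmes}. In the absence of type $I_2$ summands, it describes all bounded mappings into an arbitrary Banach space which are linear on commutative subalgebras. This paper deals with the corresponding question for multiplication.\smallskip

Let $\cU(\fA)$ denote the set of unitaries of a JBW$^*$-algebra $\fA$, and let $G$ be a group. We call $\Phi:\cU(\fA)\to G$ a \emph{piecewise homomorphism} if
\begin{equation}\label{eq piecewise}
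\Phi(u\circ v)=\Phi(u)\Phi(v)\quad\hbox{whenever $u$ and $v$ operator commute.}
\end{equation}
If $\fA$ is a von Neumann algebra, this means that $\Phi(uv)=\Phi(u)\Phi(v)$ whenever $uv=vu$. Group homomorphisms are examples, and so are the power maps $u\mapsto u^k$. The problem is to find all the others.\smallskip

The known answers concern bicontinuous bijections onto another unitary set. Hamhalter \cite[Theorem 5.2]{Ham} proved that a bicontinuous piecewise isomorphism between the unitary groups of von Neumann algebras with no type $I_1$ or $I_2$ summands is built from a Jordan $^*$-isomorphism, a central exponent and a central factor. Escolano, Hamhalter, Peralta and Villena \cite[Theorems 3.7 and 3.10]{EHPV} extended this to JBW$^*$-algebras. They also showed that on factors not of type $I_2$ only Jordan $^*$-isomorphisms and their compositions with the inversion occur. Their proof passes to one-parameter groups, applies the Mackey--Gleason theorem, and ends with the description of linear bijections preserving operator commutativity \cite{EPVcomm}. It therefore uses continuity, bijectivity, and the linear structure of the target.\smallskip

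We remove all three requirements for \emph{properly non-modular} JBW$^*$-algebras, that is, those with no non-zero modular central projection. This class contains all algebras of types $I_\infty$, $II_\infty$ and $III$. Let $W$ be the universal enveloping von Neumann algebra of such an algebra $\fA$. Our main result (Theorem~\ref{t main}) asserts that the piecewise homomorphisms from $\cU(\fA)$ to an arbitrary group $G$ are precisely the mappings
$$\Phi(u)=\theta(u,u^2,u^3,\ldots),$$
where $\theta:\prod_{k\geq1}\cU(W)\to G$ is a group homomorphism, and that $\theta$ is unique. For a properly infinite von Neumann algebra $M$ the formula reads
$$\Phi(u)=\theta\big((u^k)_{k\neq0}\big),\qquad \theta:\prod_{k\in\ZZ\setminus\{0\}}\cU(M)\to G.$$
Equivalently, the colimit of the abelian subgroups of $\cU(M)$ is this full direct product. For a discrete group, the colimit of the abelian subgroups is the fundamental group of the classifying space for commutativity \cite{ACT}. It has been studied for finite groups by Okay \cite{Okay}.\smallskip

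The same theorem describes the piecewise homomorphisms which are defined only on the unitaries of order dividing a given $n\geq2$. For $n=2$ it says that every mapping on the symmetries of a properly infinite von Neumann algebra $M$ which preserves products of commuting pairs extends uniquely to a homomorphism on $\cU(M)$. In section~\ref{sec finite} we solve the finite order problem for von Neumann algebras of type $II_1$, where the answer is the universal central extension of $\cU(M)^{n-1}$ (Theorem~\ref{t finite}).\smallskip

Section~\ref{sec applications} contains three applications. Let $\fA$ be properly non-modular and let $M$ be a properly infinite von Neumann algebra.
\begin{enumerate}[$(a)$]
\item The continuous piecewise homomorphisms from $\cU(\fA)$ to the unitary group of a C$^*$-algebra are the finite products $\theta_1(u)\theta_2(u^2)\cdots\theta_m(u^m)$, where the $\theta_k$ are continuous homomorphisms on $\cU(W)$ with commuting ranges (Theorem~\ref{t continuous}).
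\item Every group which is piecewise isomorphic to $\cU(M)$ is isomorphic to it. Up to an inversion on a direct summand of $M$, the piecewise isomorphism is itself an isomorphism (Theorem~\ref{t recognition}).
\item Every piecewise homomorphism on the symmetries of $\fA$ preserves $U_s(t)=sts$ for \emph{all} symmetries $s$ and $t$. This also holds in every von Neumann algebra with no finite type $I$ summand (Corollary~\ref{c symmetries}).
\end{enumerate}
We do not describe the piecewise homomorphisms on the whole unitary set of a modular algebra. For such algebras the results of \cite{Ham,EHPV} are not superseded.\smallskip

The proofs do not use Gleason's theorem. The central step is Proposition~\ref{p grid}, which compares the translations of a square grid with their conjugates by a diagonal unitary. Finite configurations of this kind occur in the Mermin--Peres square \cite{Mermin} and in its recent analogues modulo odd primes, due to J.~van Dobben de Bruyn, R.~van Dobben de Bruyn and Zeman \cite{DDZ}. There they serve to exclude piecewise homomorphisms with values in $\ZZ/n\ZZ$ which are non-trivial on the scalars; see \cite{HJS,Frembs} for other results on abelian targets. For non-abelian targets, Rump \cite{Rump} and Dietzel \cite{Dietzel} studied a different universal group, that of the orthogonally additive mappings on projections. The infinite repetition and general position arguments used below are of a classical type (cf. \cite{HK,HM}).

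\section{Real forms and the universal piecewise homomorphism}\label{sec prelim}

We refer to \cite{HOS} for the theory of Jordan operator algebras. A \emph{conjugation} on a von Neumann algebra $W$ is a conjugate-linear, multiplicative, $^*$-preserving mapping $x\mapsto\overline{x}$ of period two. It determines a real von Neumann algebra $R$, called a \emph{real form} of $W$, and a JBW$^*$-algebra $\fA$:
\begin{equation}\label{eq setting}
R=\{x\in W:\overline{x}=x\},\qquad \fA=\{x\in W:\overline{x}=x^*\}.
\end{equation}
Elements of $R$ will be called \emph{real}. Clearly $R_{sa}=\fA_{sa}$ and $\cU(\fA)=\{u\in\cU(W):\overline{u}=u^{-1}\}$. Two unitaries $u,v\in\fA$ operator commute if, and only if, they commute in $W$ (see \cite[Lemma 2.2]{EHPV} and \cite[Proposition 1]{Topping}), and then $u\circ v=uv$. Every $u\in\cU(\fA)$ has the form $e^{ih}$ with $h\in R_{sa}$, by the Borel functional calculus.\smallskip

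Every von Neumann algebra $M$ arises in this way. Take $W=M\oplus M^{op}$ and $\overline{(x,y)}=(y^*,x^*)$. The first coordinate then identifies both $\fA$ and $R$ with $M$. In particular, the results on real forms in this section apply to complex von Neumann algebras.\smallskip

The Murray--von Neumann comparison theory is valid in real von Neumann algebras (see \cite{Berberian,Li}). We shall use the comparison and Schr\"oder--Bernstein theorems, the additivity of equivalence, and the following facts. The sum of two orthogonal finite projections is finite. The projection lattice of a finite algebra is modular. A properly infinite projection is the sum of any finite or countable number of projections equivalent to it.\smallskip

A properly non-modular JBW$^*$-algebra $\fA$ has no exceptional or type $I_2$ summand. Hence it is the set of fixed points of the canonical involutive $^*$-anti-automorphism $\alpha$ of its universal enveloping von Neumann algebra $W$ \cite[\S\S7.1--7.3]{HOS}. So \eqref{eq setting} holds with $\overline{x}=\alpha(x^*)$. The real form $R$ is properly infinite, because a finite central projection of $R$ is a modular central projection of $\fA$. These are the only properties of $W$ that we need.\smallskip

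In a properly infinite algebra we call a projection $p$ \emph{large} if $p\sim\unit$, and a \emph{half} if both $p$ and $\unit-p$ are large. A projection dominating a large one is large, and any two halves are unitarily conjugate. By the comparison theorem,
\begin{equation}\label{eq comparison}
\begin{gathered}
\hbox{if $p\perp q$ and $p+q$ is large, there is a central projection $z$}\\
\hbox{such that $zp\sim z$ and $(\unit-z)q\sim\unit-z$.}
\end{gathered}
\end{equation}

We need the following known result: \emph{every self-adjoint element of a properly infinite complex von Neumann algebra commutes with a half} (see \cite{Fillmore}, and also \cite[Remark 2.9]{HKNZ}). We first transfer it to real forms.

\begin{lemma}\label{l halving}
Let $R$ be a properly infinite real form. Then every $h\in R_{sa}$ commutes with a half of $R$.
\end{lemma}

\begin{proof}
The algebra $W$ is properly infinite. Until the last paragraph, equivalence is understood in $W$, which we represent on a Hilbert space. Let $q$ be a half of $W$ commuting with $h$. Put
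$$a=q+\overline{q}-\unit,\qquad q_0=q\wedge(\unit-\overline{q}),$$
and let $p_+$ and $p_-$ be the supports of the positive and negative parts of $a$. The projections $p_\pm$ are real. The projections $p_+$, $p_-$, $q_0$ and $\overline{q_0}$ are mutually orthogonal and commute with $h$.

For a non-zero vector $\xi$ in the range of $q-q_0$ we have $(a\xi|\xi)=\|\overline{q}\xi\|^2>0$. Hence $(q-q_0)\wedge(\unit-p_+)=0$, and so $q-q_0\precsim p_+$. For a non-zero $\xi$ in the range of $\unit-q-\overline{q_0}$ we have $(a\xi|\xi)=-\|(\unit-\overline{q})\xi\|^2<0$. Hence $\unit-q-\overline{q_0}\precsim p_-$.

Apply the complex result to the properly infinite part of $q_0Wq_0$. This gives $q_0=r_0+r_1+r_2$, where the $r_i$ commute with $h$, $r_0$ is finite, and $r_1\sim r_2\sim r_1+r_2$. The real projection $p=p_++r_1+\overline{r_1}$ commutes with $h$, and
$$q-r_0\precsim p_++r_1\leq p,\qquad \unit-q-\overline{r_0}\precsim p_-+\overline{r_2}\leq\unit-p.$$
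A large projection remains large when a finite projection is removed from it. Thus $p$ and $\unit-p$ are large in $W$.

It remains to see that they are large in $R$. Let $x+iy$, with $x,y\in R$, be an isometry with range $p$. Then $x=px$, $y=py$ and $x^*x+y^*y=\unit$, so $\unit\oplus0\precsim p\oplus p$ in $M_2(R)$. Consequently $zp$ is infinite in $R$ for each non-zero central projection $z\in R$. Therefore $p\oplus p\sim p\oplus 0$, and $p\sim\unit$ in $R$. The same applies to $\unit-p$.
\end{proof}

\begin{lemma}\label{l general position}
Let $p$ and $q$ be large projections in a properly infinite real form $R$, and let $x\in R$. Then there are large projections $p'\leq p$ and $q'\leq q$ such that $p'xq'=0$.
\end{lemma}

\begin{proof}
Put $y=pxq$. By Lemma~\ref{l halving}, applied in $pRp$, we can write $p=p_1+p_2$, where the $p_i$ are large and commute with $yy^*$. Let $q_2\leq q$ be the range projection of $y^*p_1$, and put $q_1=q-q_2$. Then $p_1xq_1=0$. Also $p_2xq_2=0$, since $p_2yy^*p_1=0$. Choose $z$ as in \eqref{eq comparison} for $q_1+q_2$, and take $p'=zp_1+(\unit-z)p_2$ and $q'=zq_1+(\unit-z)q_2$.
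\end{proof}

A unitary $v$ is \emph{supported on} a projection $p$ if $v(\unit-p)=\unit-p$. The unitaries of $R$ supported on $p$ form a group $\cU(R)_p\cong\cU(pRp)$. If a unitary $v$ commutes with $p$, we put $v|p=vp+\unit-p$. Group commutators are written $[g,h]=ghg^{-1}h^{-1}$.

\begin{lemma}\label{l fragmentation}
Let $p,q,r$ be mutually orthogonal projections in a real form $R$, with $p\precsim q$. If $\cU(R)_{p+q+r}$ is norm connected, then it is generated by $\cU(R)_{p+q}$ and $\cU(R)_{q+r}$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by these two groups. There is a symmetry in $\cU(R)_{p+q}$ exchanging $p$ with a subprojection of $q$, so $H$ contains $\cU(R)_{p+r}$. By connectedness it suffices to show that $H$ contains every $u\in\cU(R)_{p+q+r}$ close to $\unit$.

The element $x=(p+q)uq$ is close to $q$. In its polar decomposition $x=y|x|$, the partial isometry $y$ is close to $q$ and $y^*y=q$. Close projections are unitarily conjugate, so there is $v\in\cU(R)_{p+q}$ with $vq=y$. Now $v^*uq=|x|+ruq$ is a partial isometry close to $q$, with initial projection $q$ and range under $q+r$. For the same reason it equals $v'q$ for some $v'\in\cU(R)_{q+r}$. Then $v'^*v^*u\in\cU(R)_{p+r}$, and so $u\in H$.
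\end{proof}

The next notation will be used three times. Let $e$ be a half of a properly infinite real form $R$. Choose $s_j\in R$ ($j\in\ZZ$) with $s_0=e$ and $s_i^*s_j=\delta_{ij}e$, such that $\tilde e=\sum_js_js_j^*$ is a half. For $J\subseteq\ZZ$ and $v\in\cU(W)_e$ put
\begin{equation}\label{eq copies}
v_J=\unit+\sum_{j\in J}s_j(v-\unit)s_j^*,\qquad V=\unit-\tilde e+\sum_{j\in\ZZ}s_{j+1}s_j^*.
\end{equation}
The mapping $v\mapsto v_J$ is a group homomorphism which commutes with the conjugation. Moreover $V\in\cU(R)_{\tilde e}$ and $Vv_JV^*=v_{J+1}$.

\begin{lemma}\label{l perfect}
The unitary group of a properly infinite real form $R$ is norm connected and perfect.
\end{lemma}

\begin{proof}
Let $v\in\cU(R)$, and let $q$ be its spectral projection at $-1$. Then $q$ is real, and the principal logarithm gives $v=(\unit-2q)e^{k}$ with $k=-k^*\in R$. Choose $z$ as in \eqref{eq comparison} for $q+(\unit-q)$. Then $q'=(\unit-z)(\unit-q)\sim\unit-z$ and $q+q'\sim\unit$. So each of $q'$ and $q+q'$ has the form $t^*t+tt^*$ for a partial isometry $t\in R$ with $t^2=0$. Since $\unit-2(t^*t+tt^*)=e^{\pi(t-t^*)}$, the symmetry $\unit-2q=(\unit-2q')(\unit-2(q+q'))$ is connected to $\unit$. Hence $\cU(R)$ is connected.

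By Lemma~\ref{l fragmentation}, $\cU(R)$ is generated by unitaries $v$ supported on halves. Each of them is a commutator, because $v=[v_J,V]$ for $J=\{0,1,2,\ldots\}$.
\end{proof}

We now introduce the group to be computed. Assume \eqref{eq setting}, fix $n\in\{0,2,3,\ldots\}$, and put
$$C=\ZZ/n\ZZ,\qquad \cU_n(\fA)=\{u\in\cU(\fA):u^n=\unit\}.$$
Thus $\cU_0(\fA)=\cU(\fA)$, and $\cU_2(\fA)$ is the set of symmetries. Piecewise homomorphisms on $\cU_n(\fA)$ are defined by \eqref{eq piecewise}. Let $\Gamma=\Gamma_n(\fA)$ be the group with generators $\gen{u}$, for $u\in\cU_n(\fA)$, and relations
$$\gen{uv}=\gen{u}\gen{v}\quad\hbox{whenever } uv=vu.$$
Piecewise homomorphisms $\cU_n(\fA)\to G$ correspond bijectively to homomorphisms $\Gamma\to G$.

The group $\cU(R)$ acts on $\cU_n(\fA)$ by conjugation, and hence on $\Gamma$. We form the semidirect product $\hG=\Gamma\rtimes\cU(R)$, in which $v\gen{u}v^{-1}=\gen{vuv^*}$. For a real projection $p$, let $\Gamma_p$ be the subgroup generated by the $\gen{u}$ with $u$ supported on $p$, and let $\hG_p=\Gamma_p\rtimes\cU(R)_p$. Unitaries supported on orthogonal projections commute. Therefore
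\begin{equation}\label{eq disjoint}
\hG_p \hbox{ and } \hG_q \hbox{ commute elementwise whenever } p\perp q.
\end{equation}
Moreover, if $u\in\cU_n(\fA)$ commutes with a real projection $p$, then
\begin{equation}\label{eq split}
\gen{u}=\gen{u|p}\,\gen{u|(\unit-p)}.
\end{equation}

Finally, consider the real form
$$\cM=\big\{b\in\ell^\infty(C\setminus\{0\},W): b(-k)=\overline{b(k)}\hbox{ for all }k\big\}.$$
It contains $R$ as the constant functions. Write $\Pi=\cU(\cM)$, and $\Pi_P=\cU(\cM)_P$ for a projection $P\in\cM$. The power maps define a homomorphism
$$\e:\Gamma\to\Pi,\qquad \e\gen{u}=(u^k)_{k\in C\setminus\{0\}},$$
with $\e(\Gamma_p)\subseteq\Pi_p$. Its kernel will be denoted by $K$. Note that $\Pi=\prod_{k\geq1}\cU(W)$ for $n=0$, and that $\Pi=\cU(R)$ for $n=2$. If $\fA$ is a von Neumann algebra $M$, then $\Pi=\prod_{k\in C\setminus\{0\}}\cU(M)$ for every $n$.

\section{Piecewise homomorphisms on a corner}\label{sec corner}

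In this section we assume only \eqref{eq setting}. A \emph{grid} for a real projection $e$ is a family $(t_x)_{x\in C^2}$ in $W$ such that
$$t_0=e,\qquad t_x^*t_y=\delta_{xy}\,e,\qquad \overline{t_x}=t_{-x}.$$
Its \emph{support} is the real projection $\sum_xt_xt_x^*$.

Suppose that $e$ belongs to a family of mutually orthogonal projections, indexed by $C^2$, which are all equivalent in $R$. Then $e$ has a grid whose support is their sum. Indeed, choose real partial isometries $s_x$ from $e$ onto these projections, with $s_0=e$. Put $t_x=s_x$ if $x=-x$. For one $x$ in each remaining pair $\{x,-x\}$, put $t_{\pm x}=(s_x\pm is_{-x})/\sqrt2$.

\begin{proposition}\label{p grid}
Let $e$ be a real projection having a grid with support $d$. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item $K\cap\Gamma_e$ commutes elementwise with $\hG_e$;
\item $\e(\Gamma_d)$ contains the commutator subgroup of $\Pi_e$.
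\end{enumerate}
\end{proposition}

\begin{proof}
The row and the column through the origin define real projections
$$r=\sum_{x\in C\times\{0\}}t_xt_x^*,\qquad c=\sum_{x\in\{0\}\times C}t_xt_x^*,$$
with $rc=e$. The translations
$$S_1=\unit-d+\sum_xt_{x+(1,0)}t_x^*,\qquad S_2=\unit-d+\sum_xt_{x+(0,1)}t_x^*$$
commute and belong to $\cU_n(\fA)$. Given $b\in\Pi_e$, put $b(0)=\unit$ and
$$H_b=\unit-d+\sum_{x=(x_1,x_2)}t_x\,b(x_1+x_2)\,t_x^*.$$
The mapping $b\mapsto H_b$ is a homomorphism from $\Pi_e$ to $\cU(R)$. Both $S_1$ and $H_b$ commute with $r$, and both $S_2$ and $H_b$ commute with $c$. Write
$$A=S_1|r,\qquad B=S_2|c,\qquad b_r=H_b|r,\qquad b_c=H_b|c,$$
and define
$$D_b=\gen{A}^{-1}\gen{b_rAb_r^*}\in\Gamma_r,\qquad E_b=\gen{B}^{-1}\gen{b_cBb_c^*}\in\Gamma_c.$$

$(a)$ Let $L=\hG_r\cap\hG_c$, a group which contains $\hG_e$. We first show that \emph{$D_b$ normalizes $L$.} Put $T_i=\gen{S_i}$ and $T_i'=\gen{H_bS_iH_b^*}$. The translation by $(-1,1)$ preserves $x_1+x_2$, so $H_b$ commutes with $S_2S_1^{-1}$. The relations of $\Gamma$ give
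$$T_2T_1^{-1}=\gen{S_2S_1^{-1}}=\gen{H_bS_2S_1^{-1}H_b^*}=T_2'\,(T_1')^{-1}.$$
Hence $T_1^{-1}T_1'=T_2^{-1}T_2'$. Call this element $F$. By \eqref{eq disjoint} and \eqref{eq split}, the first expression shows that $F\in D_b\Gamma_{\unit-r}$, and the second that $F\in E_b\Gamma_{\unit-c}$. So conjugation by $F$ agrees on $\hG_r$ with conjugation by $D_b$, and on $\hG_c$ with conjugation by $E_b$. In particular, $F$ normalizes both groups, and hence their intersection $L$. Since $L\subseteq\hG_r$, the element $D_b$ normalizes $L$ too.\smallskip

Let $\beta(b)\in\operatorname{Aut}(L)$ be conjugation by $D_b$. We next show that \emph{$\beta:\Pi_e\to\operatorname{Aut}(L)$ is a homomorphism.} In $\hG$ we have $D_b=\gen{A}^{-1}b_r\gen{A}b_r^{-1}$, and therefore
$$D_{ab}=D_a\cdot a_rD_b\,a_r^{-1}\qquad(a,b\in\Pi_e).$$
Since $a(0)=\unit$, the real unitary $a_r$ is supported on $r-e$, which is orthogonal to $c$. By \eqref{eq disjoint} it commutes with $L$. Thus $\beta(ab)=\beta(a)\beta(b)$.\smallskip

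Finally, let $u\in\cU_n(\fA)$ be supported on $e$, and take $b=\e\gen{u}$. Then $b(k+1)b(k)^{-1}=u$ for all $k\in C$. Consequently $b_rAb_r^*=A\tilde u$, where
$$\tilde u=\unit-r+\sum_{x\in C\times\{0\}}t_xut_x^*\in\cU_n(\fA)$$
commutes with $A$. It follows that
$$D_b=\gen{\tilde u}=\gen{u}\,\gen{\tilde u|(r-e)}.$$
The last factor commutes with $L$, so $\beta(\e\gen{u})$ is conjugation by $\gen{u}$. These elements generate $\Gamma_e$. Hence $\beta(\e(w))$ is conjugation by $w$ for every $w\in\Gamma_e$. If $w\in K\cap\Gamma_e$, then $w$ commutes with $L\supseteq\hG_e$.\smallskip

$(b)$ Let $a,b\in\Pi_e$ and $k\in C\setminus\{0\}$. The unitary $\e(D_a)(k)=A^{-k}a_rA^ka_r^{-1}$ is diagonal with respect to the grid and is supported on the row. Its entry at $(j,0)$ is $a(j+k)a(j)^{-1}$, so its entry at the origin is $a(k)$. Similarly, $\e(E_b)(k)$ is diagonal, is supported on the column, and has entry $b(k)$ at the origin. The row and the column meet only at the origin. Hence $\e([D_a,E_b])=[a,b]$.
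\end{proof}

\section{Piecewise homomorphisms on properly non-modular JBW\texorpdfstring{$^*$}{*}-algebras}\label{sec main}

Throughout this section $R$ is properly infinite. Then so is $\cM$, and a large projection of $R$ is large in $\cM$. Every half of $R$ has a grid. We begin by computing the subgroups attached to halves.

\begin{proposition}\label{p halves}
We have $\e(\Gamma_e)=\Pi_e$ for every large projection $e\in R$. If $e$ is a half, then $\e:\Gamma_e\to\Pi_e$ is an isomorphism.
\end{proposition}

\begin{proof}
Write $e=e_1+e_2+e_3$ with large $e_i\in R$. Each of $e_1+e_2$ and $e_2+e_3$ has a grid supported under $e$. By Proposition~\ref{p grid}$(b)$ and Lemma~\ref{l perfect}, $\e(\Gamma_e)$ contains $\Pi_{e_1+e_2}$ and $\Pi_{e_2+e_3}$. These groups generate $\Pi_e$, by Lemmas~\ref{l fragmentation} and~\ref{l perfect}.

Suppose that $e$ is a half, and let $w=\gen{u_1}\cdots\gen{u_m}\in K$, with each $u_i$ supported on $e$. In the notation of \eqref{eq copies}, put
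$$w_J=\gen{(u_1)_J}\cdots\gen{(u_m)_J}\in\Gamma_{\tilde e}.$$
Since $v\mapsto v_J$ is a homomorphism, $w_J\in K$. Take $J=\{0,1,2,\ldots\}$. Proposition~\ref{p grid}$(a)$, applied to $\tilde e$, gives $w_J=Vw_JV^{-1}=w_{J+1}$. On the other hand, $w_J=w\,w_{J+1}$ by \eqref{eq disjoint} and \eqref{eq split}. Hence $w=1$.
\end{proof}

For a half $e\in R$, let $\sigma_e:\Pi_e\to\Gamma_e$ be the inverse of $\e|_{\Gamma_e}$. If $e\leq e'$ are halves, then $\sigma_{e'}$ extends $\sigma_e$. It remains to glue these homomorphisms. From now on we fix large real projections with
$$\unit=e_1+e_2+e_3+e_4,\qquad\hbox{and we put } f=e_1+e_2.$$

\begin{lemma}\label{l generation}
The group $\Gamma$ is generated by $\Gamma_{\unit-e_1}$ and $\Gamma_{\unit-e_2}$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup that they generate. For distinct $i,j,k$, the group $\Gamma_{e_i+e_j+e_k}$ is generated by $\Gamma_{e_i+e_j}$ and $\Gamma_{e_j+e_k}$, by Proposition~\ref{p halves} and Lemma~\ref{l fragmentation}. It follows that $H$ contains all four groups $\Gamma_{e_i+e_j+e_k}$, and that it is generated by the six groups $\Gamma_{e_k+e_l}$.

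Let $v\in\cU(R)_{e_i+e_j}$. Then $v$ commutes with $\Gamma_{e_k+e_l}$ if $\{i,j\}$ and $\{k,l\}$ are disjoint. Otherwise it conjugates $\Gamma_{e_k+e_l}$ into one of the four groups above. So $v$ normalizes $H$. Such elements $v$ generate $\cU(R)$, by repeated use of Lemma~\ref{l fragmentation}. Since all halves are unitarily conjugate, $H$ contains $\Gamma_p$ for every half $p\in R$. Finally, each $u\in\cU_n(\fA)$ commutes with a half of $R$ by Lemma~\ref{l halving}. So $\gen{u}\in H$ by \eqref{eq split}.
\end{proof}

In the next lemma the projections $P\in\cM$ need not be constant.

\begin{lemma}\label{l sections}
Let $\mathcal{T}$ be the union of the groups $\Pi_{\unit-P}$, where $P$ runs through the large projections of $\cM$ with $P\leq f$. There is a mapping $\sigma:\mathcal{T}\to\Gamma$ which is a homomorphism on each of these groups and extends both $\sigma_{\unit-e_1}$ and $\sigma_{\unit-e_2}$.
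\end{lemma}

\begin{proof}
We claim that for each such $P$ there is a unique homomorphism $\sigma^P:\Pi_{\unit-P}\to\Gamma$ satisfying
\begin{equation}\label{eq sigmaP}
\sigma^P=\sigma_{e_3+e_4}\hbox{ on }\Pi_{e_3+e_4},\qquad \sigma^P=\sigma_{\unit-e_4}\hbox{ on }\Pi_{(f-P)+e_3}.
\end{equation}
Uniqueness follows from Lemma~\ref{l fragmentation}, applied to $f-P$, $e_3$ and $e_4$.

For existence, choose $P'\leq P$ such that $P'$ and $P-P'$ are large. There is $h\in\Pi_f$ with $hP'h^*=e_1$. Define
$$\sigma^P(y)=\sigma_f(h)^{-1}\,\sigma_{\unit-e_1}(hyh^*)\,\sigma_f(h)\qquad(y\in\Pi_{\unit-P}).$$
If $y\in\Pi_{e_3+e_4}$, then $hyh^*=y$, and $\sigma_{e_3+e_4}(y)$ commutes with $\sigma_f(h)$ by \eqref{eq disjoint}. If $y\in\Pi_{(f-P)+e_3}$, then $hyh^*\in\Pi_{e_2+e_3}$, so all three factors can be computed with the homomorphism $\sigma_{\unit-e_4}$. This proves \eqref{eq sigmaP}.

By uniqueness, $\sigma^P$ extends $\sigma^Q$ whenever $P\leq Q$. For arbitrary large $P,Q\leq f$ we have $\Pi_{\unit-P}\cap\Pi_{\unit-Q}=\Pi_{\unit-P\vee Q}$, and there both $\sigma^P$ and $\sigma^Q$ agree with $\sigma^{P\vee Q}$. So the $\sigma^P$ define a single mapping $\sigma$ on $\mathcal{T}$. For $i=1,2$, the homomorphism $\sigma_{\unit-e_i}$ satisfies \eqref{eq sigmaP} with $P=e_i$, and hence equals $\sigma^{e_i}$.
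\end{proof}

We can now prove the main result.

\begin{theorem}\label{t main}
Let $\fA$ be a properly non-modular JBW$^*$-algebra with universal enveloping von Neumann algebra $W$. For every $n\in\{0,2,3,\ldots\}$, the homomorphism $\e:\Gamma_n(\fA)\to\Pi$ is an isomorphism. In particular, the following statements hold for every group $G$.
\begin{enumerate}[$(a)$]
\item For each piecewise homomorphism $\Phi:\cU(\fA)\to G$ there is a unique homomorphism $\theta:\prod_{k\geq1}\cU(W)\to G$ such that $\Phi(u)=\theta(u,u^2,u^3,\ldots)$ for all $u\in\cU(\fA)$.
\item Each piecewise homomorphism from the set of symmetries of $\fA$ to $G$ extends uniquely to a homomorphism $\cU(R)\to G$.
\item Let $M$ be a properly infinite von Neumann algebra. For each piecewise homomorphism $\Phi:\cU_n(M)\to G$ there is a unique homomorphism $\theta:\prod_{k\in C\setminus\{0\}}\cU(M)\to G$ such that $\Phi(u)=\theta\big((u^k)_k\big)$ for all $u\in\cU_n(M)$.
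\end{enumerate}
\end{theorem}

\begin{proof}
We work with any pair $(W,R)$ as in \eqref{eq setting} with $R$ properly infinite. The homomorphism $\e$ is surjective by Proposition~\ref{p halves}. Let $w\in K$. By Lemmas~\ref{l generation} and~\ref{l sections},
$$w=\sigma(a_m)\cdots\sigma(a_1),\qquad a_j\in\Pi_{\unit-e_{i(j)}},\quad i(j)\in\{1,2\}.$$
Put $x_0=\unit$ and $x_j=a_j\cdots a_1$. Then $x_m=\e(w)=\unit$.

Finitely many applications of Lemma~\ref{l general position} in $\cM$ give large projections $P_1\leq e_1$, $P_2\leq e_2$ and $Q\leq f$ such that
$$P_ix_jQ=0\qquad(i=1,2,\ \ 0\leq j\leq m).$$
Split $P_1$ into two large projections and keep only one of them. Then $E=\unit-P_1-P_2$ dominates each $x_jQx_j^*$, and $E-x_jQx_j^*$ is large. In particular, $E-Q\sim E-x_jQx_j^*$. So there are unitaries $h_j\in\Pi_E$ with $h_jQ=x_jQ$, and we may take $h_0=h_m=\unit$.

Put $y_j=h_j^{-1}a_jh_{j-1}$. Its three factors lie in $\Pi_{\unit-P_{i(j)}}$, and hence
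$$\sigma(y_j)=\sigma(h_j)^{-1}\sigma(a_j)\sigma(h_{j-1}).$$
On the other hand $y_jQ=h_j^{-1}x_jQ=Q$, so all the $y_j$ lie in the single group $\Pi_{\unit-Q}$. Therefore
$$w=\sigma(y_m)\cdots\sigma(y_1)=\sigma(y_m\cdots y_1)=\sigma(\unit)=1.$$
Thus $\e$ is an isomorphism. Statements $(a)$, $(b)$ and $(c)$ follow from the universal property of $\Gamma$.
\end{proof}

Since $\Pi$ is perfect, every piecewise homomorphism from $\cU_n(\fA)$ to a solvable group is trivial. This is a multiplicative form of the Kochen--Specker theorem.

\section{Unitaries of finite order in von Neumann algebras of type \texorpdfstring{$II_1$}{II1}}\label{sec finite}

A finite algebra has no room for an infinite grid or for the repetition in \eqref{eq copies}. For $n\geq2$, however, the grid is finite, and Proposition~\ref{p grid} still applies to small projections.

We shall use the theorem of Bhat, Nayak and Shankar \cite{BNS} that every unitary in a von Neumann algebra of type $II_1$ is a product of six symmetries. In such an algebra each symmetry $\unit-2q$ is a commutator: write $q=q_1+q_2$, take a symmetry $s$ exchanging $q_1$ and $q_2$, and note that $\unit-2q=[\unit-2q_1,s]$. Hence the unitary group is perfect. For universal central extensions we refer to \cite[\S5]{Milnor}.

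\begin{theorem}\label{t finite}
Let $M$ be a von Neumann algebra of type $II_1$, and let $n\geq2$. Then
$$\e:\Gamma_n(M)\to\cU(M)^{n-1},\qquad\e\gen{u}=(u,u^2,\ldots,u^{n-1}),$$
is the universal central extension of $\cU(M)^{n-1}$.
\end{theorem}

\begin{proof}
Let $\tau$ be the centre-valued trace of $M$. Put $\omega=e^{2\pi i/n}$, and write $\omega^p=\unit-p+\omega p$ for a projection $p$. For each $\delta>0$, the elements $\gen{\omega^p}$ with $\tau(p)\leq\delta$ generate $\Gamma$. By Lemma~\ref{l fragmentation}, the groups $\hG_p$ with $\tau(p)\leq\delta$ generate $\hG$.\smallskip

\emph{Step 1: $\e(\Gamma_p)=\Pi_p$ for every projection $p\in M$.} Split $p$ into $2n^2$ equivalent projections $p_i$. Each $p_i+p_j$ with $i\neq j$ has a grid with support $p$, and $\Pi_{p_i+p_j}$ is perfect. By Proposition~\ref{p grid}$(b)$, $\e(\Gamma_p)$ contains all these groups. They generate $\Pi_p$, by repeated use of Lemma~\ref{l fragmentation}.\smallskip

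Put $\kappa=1/(2n^2)$, and let $K_0$ be generated by the groups $K\cap\Gamma_e$ with $\tau(e)\leq\kappa$. If $\tau(e),\tau(e')\leq\kappa$, then $e\vee e'$ has a grid. By Proposition~\ref{p grid}$(a)$, $K\cap\Gamma_e$ commutes with $\hG_{e'}$. Hence $K_0$ is central in $\hG$.\smallskip

\emph{Step 2: $\Gamma$ is perfect.} Since $\e(\Gamma_e)=\Pi_e$ is perfect, $\Gamma_e=[\Gamma_e,\Gamma_e](K\cap\Gamma_e)$. Therefore $\Gamma=[\Gamma,\Gamma]K_0$, and $\cU(M)$ acts trivially on the abelianization of $\Gamma$. Split a projection $p$ into $n$ unitarily conjugate projections $p_1,\ldots,p_n$. In the abelianization we get
$$\gen{\omega^p}=\gen{\omega^{p_1}}\cdots\gen{\omega^{p_n}}=\gen{\omega^{p_1}}^n=1.$$

\emph{Step 3: $K$ is central.} Let $w=g_m\cdots g_1\in K$, where $g_j\in\Gamma_{p_j}$ and $\tau(p_j)\leq\kappa/2$. Put $w_0=1$ and $w_j=g_j\cdots g_1$. Let $y\in\Gamma_q$, where $\tau(q)\leq\kappa/(2n(m+1))$. The projection
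$$q'=\bigvee_{j=0}^m\ \bigvee_{k=1}^{n-1}\ \e(w_j)(k)\,q\,\e(w_j)(k)^*$$
satisfies $\tau(q')\leq\kappa/2$, and $\e(w_jyw_j^{-1})\in\Pi_{q'}$ for all $j$.

We show by induction that $w_jyw_j^{-1}\in\Gamma_{q'}K_0$. This is clear for $j=0$. Suppose that $w_{j-1}yw_{j-1}^{-1}\in y'K_0$ with $y'\in\Gamma_{q'}$. The element $g_jy'g_j^{-1}$ belongs to $\Gamma_{q'\vee p_j}$, and its image under $\e$ lies in $\Pi_{q'}$. By Step 1 it lies in $\Gamma_{q'}(K\cap\Gamma_{q'\vee p_j})\subseteq\Gamma_{q'}K_0$. This completes the induction.

For $j=m$ we obtain $[w,y]\in K\cap\Gamma_{q'}K_0=K_0$. The elements $y$ under consideration generate $\Gamma$, so $[w,g]\in K_0$ for all $g\in\Gamma$. As $K_0$ is central, $g\mapsto[w,g]$ is a homomorphism into an abelian group. It is trivial by Step 2.\smallskip

\emph{Step 4: the extension is universal.} Let $\widetilde\Pi\to\Pi$ be the universal central extension, and let $\tilde x$ denote any lift of $x\in\Pi$. If $x$ commutes with a perfect subgroup $L\subseteq\Pi$, then $\tilde x$ commutes with all lifts of elements of $L$. Indeed, $l\mapsto[\tilde x,\tilde l]$ is a homomorphism from $L$ to an abelian group.

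Let $p\neq0$ be a projection, and choose a unital $^*$-embedding of $M_n(\mathbb{C})$ in $pMp$. The clock and shift matrices give $X,Z\in\cU(M)_p$ with $X^n=Z^n=\unit$ and $[X,Z]=\omega^p$. Put $\xi=(X)_k$ and $\zeta=(Z^k)_k$, and define
$$\lambda(p)=[\tilde\xi,\tilde\zeta],\qquad\lambda(0)=1.$$
Then $\lambda(p)$ lifts $\e\gen{\omega^p}$, which is central in the perfect group $\Pi_p$. So $\lambda(p)$ commutes with all lifts of elements of $\Pi_p$. Any two embeddings as above are conjugate under $\cU(M)_p$, so $\lambda(p)$ does not depend on the embedding. Moreover $\lambda(p)^n=[\tilde\xi^n,\tilde\zeta]=1$, because $\tilde\xi^n$ is central. If $p\perp q$, lifts of elements of $\Pi_p$ commute with lifts of elements of $\Pi_q$. Using the sum of two embeddings, we get $\lambda(p+q)=\lambda(p)\lambda(q)$.

By joint spectral decomposition of commuting pairs, the mapping $\sum_j\omega^jp_j\mapsto\prod_j\lambda(p_j)^j$ is a piecewise homomorphism on $\cU_n(M)$. It induces a homomorphism $\Gamma\to\widetilde\Pi$ over $\Pi$. Steps 1 and 3 and the universal property give a homomorphism $\widetilde\Pi\to\Gamma$ over $\Pi$. The only endomorphism over $\Pi$ of a perfect central extension is the identity, so these two homomorphisms are mutually inverse.
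\end{proof}

\section{Continuous mappings, piecewise isomorphisms and symmetries}\label{sec applications}

We need one more consequence of infinite repetition.

\begin{lemma}\label{l normal generation}
Let $N$ be a properly infinite von Neumann algebra. Let $\unit=q_1+q_2+q_3$ with large $q_i$, and let $s\in\cU(N)_{q_1+q_2}$ be a symmetry with $sq_1s=q_2$. Then every $v\in\cU(N)$ is a product of four conjugates of commutators $[a,s]$, where $a\in\cU(N)_{q_1}$ and $\|a-\unit\|\leq\|v-\unit\|$. In particular, $\unit-2p$ generates $\cU(N)$ as a normal subgroup for every half $p$.
\end{lemma}

\begin{proof}
Since $v$ commutes with a half, it is a product of two unitaries $y$, each supported on a half and satisfying $\|y-\unit\|\leq\|v-\unit\|$. With $J=\{0,2,4,\ldots\}$ in \eqref{eq copies} we have
$$y=(y_J\,y_{J+1}^{-1})(y_{J+1}\,y_{J+2}^{-1}).$$
Each bracket has the form $[a,s]$, with $\|a-\unit\|=\|y-\unit\|$, for some system $(q_1,q_2,q_3,s)$ as in the statement. Any two such systems are unitarily conjugate. The last assertion holds because $s$ is conjugate to $\unit-2p$ for every half $p$.
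\end{proof}

The following description requires no bijectivity. It applies, in particular, to the continuous piecewise Jordan homomorphisms of \cite{EHPV} whose target is the unitary set of a unital JC$^*$-algebra.

\begin{theorem}\label{t continuous}
Let $\fA$ be a properly non-modular JBW$^*$-algebra with universal enveloping von Neumann algebra $W$, and let $B$ be a unital C$^*$-algebra. For a mapping $\Phi:\cU(\fA)\to\cU(B)$ the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $\Phi$ is a piecewise homomorphism which is norm continuous at $\unit$;
\item there are norm continuous homomorphisms $\theta_1,\ldots,\theta_m:\cU(W)\to\cU(B)$ with mutually commuting ranges such that
$$\Phi(u)=\theta_1(u)\,\theta_2(u^2)\cdots\theta_m(u^m)\qquad(u\in\cU(\fA)).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(a)\Rightarrow(b)$ needs a proof. Let $\theta$ be given by Theorem~\ref{t main}$(a)$, and let $\theta_k$ be its restriction to the $k$th factor. Choose $m\geq1$ such that $\|\Phi(u)-\unit\|<1$ whenever $\|u-\unit\|\leq\pi/m$. Write $\unit=\sum_{k\geq0}p_k$ with large $p_k\in R$, and put
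$$u=\sum_{k\leq m}p_k+\sum_{k>m}e^{i\pi/k}p_k\in\cU(\fA).$$
Define $b\in\Pi$ as follows. For $k\leq m$, let $b(k)=\unit$. For $k>m$, let $b(k)$ be a symmetry supported on $p_0+p_k$ which exchanges $p_0$ and $p_k$. The commutator $g=[\e\gen{u},b]$ has coordinates $\unit$ for $k\leq m$, and $\unit-2(p_0+p_k)$ for $k>m$. Thus $\theta(g)$ is a symmetry, and
$$\|\theta(g)-\unit\|\leq2\|\Phi(u)-\unit\|<2.$$
So $\theta(g)=\unit$. By Lemma~\ref{l normal generation}, applied to $\ell^\infty(\{k>m\},W)$, $\theta$ is trivial on $\prod_{k>m}\cU(W)$. This gives the formula in $(b)$.

It remains to show that each $\theta_k$ is continuous. Take real isometries $s_1,s_2$ with ranges $p_1,p_2$, and put $t=(s_1+is_2)/\sqrt2$. Then $q_1=tt^*$, $q_2=\unit-p_1-p_2$ and $q_3=\overline{q_1}$ are large projections of $W$ with sum $\unit$. Choose $s$ as in Lemma~\ref{l normal generation}.

Let $a\in\cU(W)_{q_1}$ be close to $\unit$, let $x$ be its principal $k$th root, and put $v=x\,\overline{x}^{\,-1}$. Since $\overline{x}$ is supported on $q_3$, we have $v\in\cU(\fA)$ and $[v^k,s]=[a,s]$. Therefore
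$$\|\theta_k([a,s])-\unit\|=\|[\Phi(v),\theta_k(s)]-\unit\|\leq2\|\Phi(v)-\unit\|,$$
which tends to $0$ as $a\to\unit$. By Lemma~\ref{l normal generation}, $\theta_k$ is continuous at $\unit$, and hence everywhere.
\end{proof}

A bijection between two groups is a \emph{piecewise isomorphism} if both it and its inverse preserve products of commuting pairs. In the next result nothing is assumed about the second group.

\begin{theorem}\label{t recognition}
Let $M$ be a properly infinite von Neumann algebra, let $G$ be a group, and let $\Phi:\cU(M)\to G$ be a piecewise isomorphism. Then there are a central projection $z\in M$ and a group isomorphism $\rho:\cU(M)\to G$ such that
$$\Phi(u)=\rho\big(zu+(\unit-z)u^{-1}\big)\qquad(u\in\cU(M)).$$
\end{theorem}

\begin{proof}
Let $\theta:\prod_{k\neq0}\cU(M)\to G$ be given by Theorem~\ref{t main}$(c)$, and let $\theta_k$ be its restriction to the $k$th factor. Note that two unitaries commute if, and only if, their images under $\Phi$ do.

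Suppose that $b(k)=\unit$ for all odd $k$. Then $b$ commutes with $\e\gen{s}$ for every symmetry $s$. So $\Phi^{-1}(\theta(b))$ commutes with all symmetries, and is therefore central. Thus $\theta$ maps the perfect group $\prod_{k\ \mathrm{even}}\cU(M)$ into the centre of $G$, and hence is trivial on it.

We next treat the odd $k$ with $|k|\geq3$. Since $M\cong M\,\overline{\otimes}\,B(L^2(\mathbb{T}))$, we can regard $B(L^2(\mathbb{T}))$ as a unital von Neumann subalgebra of $M$ whose non-zero projections are large in $M$. Let $u$ be multiplication by the coordinate function. Let $s\in\{u\}''$ be the symmetry equal to $1$ on the upper half circle and to $-1$ on the lower one. Consider the arc
$$I_k=\{e^{it}:-\pi/|k|<t<0\}.$$
Let $b(k)$ be the symmetry which exchanges $L^2(I_k)$ and $L^2(e^{2\pi i/|k|}I_k)$ by rotation and is the identity elsewhere. Put $b(k)=\unit$ for the remaining indices $k$.

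Each $b(k)$ commutes with $u^k$. Hence $\Phi^{-1}(\theta(b))$ commutes with $u$, and so with $s$. It follows that $\theta([\e\gen{s},b])=1$. For odd $|k|\geq3$ the two arcs lie in opposite half circles, so $[s^k,b(k)]$ equals $-1$ on them and $1$ elsewhere. Both of its spectral projections are large. By Lemma~\ref{l normal generation}, $\theta$ is trivial on the product of these coordinates. We have shown that
$$\Phi(u)=\theta_1(u)\,\theta_{-1}(u^{-1})\qquad(u\in\cU(M)).$$

The groups $G_\pm=\theta_{\pm1}(\cU(M))$ commute with each other and generate $G$, so they are normal. Also, $\Phi(vuv^*)$ is conjugate to $\Phi(u)$ for all $u,v\in\cU(M)$. Hence the sets $A_\pm=\Phi^{-1}(G_\pm)$ are invariant under unitary conjugation and commute with each other.

Write $\delta_a(x)=ax-xa$. Let $a\in A_+$, $a'\in A_-$ and $h\in M_{sa}$. Differentiating $\delta_a(e^{ith}a'e^{-ith})=0$ at $t=0$, we get $\delta_a\delta_{a'}=0$. By Posner's theorem \cite{Posner}, if the composition of two derivations of a prime complex algebra vanishes, then one of them vanishes. So in each irreducible representation of $M$ one of $a,a'$ acts as a scalar. Consequently $\delta_a(M)\,M\,\delta_{a'}(M)=\{0\}$.

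Let $zM$ be the weak$^*$-closed ideal generated by the sets $\delta_a(M)$, for $a\in A_+$. Then $(\unit-z)A_+$ and $zA_-$ consist of central elements. If $v\in\cU(M)_{\unit-z}$, then $v$ commutes with $A_+$, so $\Phi(v)$ commutes with $G_+$, and hence so does $\theta_1(v)$. Thus $\theta_1$ has abelian image on the perfect group $\cU(M)_{\unit-z}$, and is trivial there. In the same way, $\theta_{-1}$ is trivial on $\cU(M)_z$.

The homomorphism $\rho(v)=\theta_1(v)\theta_{-1}(v)$ now satisfies the required identity. It is bijective because $\Phi$ and $u\mapsto zu+(\unit-z)u^{-1}$ are.
\end{proof}

At the end of \cite[\S3]{EHPV} it is observed that Dye's argument for unitary groups has no evident Jordan analogue, because $\cU(\fA)$ is not a group. In the properly non-modular case, Theorem~\ref{t main}$(b)$ recovers a group, namely $\cU(R)$, from the commuting symmetries alone. In particular, the quadratic product of non-commuting symmetries is preserved automatically.

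\begin{corollary}\label{c symmetries}
Let $\fA$ be a properly non-modular JBW$^*$-algebra, or a von Neumann algebra with no finite type $I$ summand. Let $\Phi$ be a piecewise homomorphism from the set of symmetries of $\fA$ to a group. Then
$$\Phi(U_s(t))=\Phi(s)\Phi(t)\Phi(s)$$
for all symmetries $s,t\in\fA$.
\end{corollary}

\begin{proof}
We must show that $\gen{sts}=\gen{s}\gen{t}\gen{s}$ in $\Gamma_2(\fA)$. By \eqref{eq disjoint} and \eqref{eq split}, we can treat the properly non-modular and the type $II_1$ cases separately. The first is contained in Theorem~\ref{t main}$(b)$.

In the second case, fix $s$. The assignments $\gen{t}\mapsto\gen{sts}$ and $\gen{t}\mapsto\gen{s}\gen{t}\gen{s}$ define automorphisms of $\Gamma_2(\fA)$ which agree modulo $K$. By Theorem~\ref{t finite}, $K$ is central and $\Gamma_2(\fA)$ is perfect. So the two automorphisms coincide.
\end{proof}

We finish by showing that a restriction on the type is necessary in Theorems~\ref{t main} and~\ref{t recognition}.

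\begin{example}
Let $M=M_m(\mathbb{C})$ with $m\geq2$, and let $n=0$. Every $b\in\e(\Gamma)$ satisfies $\det b(k)=(\det b(1))^k$, so $\e$ is not surjective.

Next, let $\gamma$ be a discontinuous automorphism of the group $\mathbb{T}$. Applying $\gamma$ to the eigenvalues defines a piecewise automorphism $\Phi$ of $\cU(M)$ which fixes all symmetries. Suppose that $\Phi(u)=\rho(u)$ for all $u$, or that $\Phi(u)=\rho(u^{-1})$ for all $u$, where $\rho$ is a group automorphism. Then $\rho$ fixes all products of symmetries, and hence all unitaries of determinant one (see \cite{BNS}). This forces $\gamma$ to be the identity or the inversion, which is impossible.
\end{example}

\end{document}
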